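\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ALG}{\textsf{ALG}}
\newcommand{\OPT}{\textsf{OPT}}

\title{Prophet Inequality on I.I.D. Distributions:\\ A Single Query Achieves $0.7$ but Not the Hill--Kertz Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the prophet inequality for $n$ i.i.d.\ variables whose distribution is unknown, apart from the answer to one quantile query. Li, Wu and Wu introduced this model and obtained a competitive ratio of $0.6718$, which Feng et al.\ raised to $0.6862$. We give an algorithm with ratio $0.7$ as $n\to\infty$. It uses the answer both as a threshold and as a unit of measurement, and it counts the observations that come within a constant factor of it. We then ask whether one query can match the ratio $\Gamma\approx0.745$ that is optimal for known distributions. It cannot: there is an absolute constant $\delta>0$ such that no single-query algorithm is $(\Gamma-\delta)$-competitive for large $n$, even if the quantile is chosen at random. For the quantile that our algorithm queries, the best possible ratio lies between $0.7$ and $0.73$.
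\end{abstract}

\section{Introduction}

In the i.i.d.\ prophet inequality problem, a gambler sees $n$ independent draws from a distribution $D$, one at a time, and may keep one of them at the moment it appears. Her expected reward $\ALG$ is compared with the expected maximum $\OPT$. If $D$ is known, the best guarantee for $\ALG/\OPT$ is the Hill--Kertz ratio $\Gamma\approx0.745$ \cite{HK82,Ker86,CFHOV17}. If nothing is known about $D$, it is $1/e$ \cite{CDFS19}.

Li, Wu and Wu \cite{LWW22} proposed a model between these extremes, in which the gambler may ask for the value of $D$ at a quantile of her choice. Using the answer as a fixed threshold gives $1-1/e$ \cite{EHKS18}. Their \emph{observe-and-accept} algorithm later lowers the threshold to the largest value seen. They showed that it is $0.6718$-competitive, and that no choice of its parameters exceeds $0.6921$. Feng, Li, Li, Wu and Wu \cite{FLLWW25} improved the guarantee to $0.6862$, which is the best bound we know of (see also the recent comparison in \cite{FJWX26}). We are not aware of an upper bound below $\Gamma$ that covers all single-query algorithms. This leaves the following question.
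\begin{quote}
\emph{How close to the full-information ratio can one get with a single query?}
\end{quote}
Further related work is discussed in Appendix~\ref{app:related}.

\subsection{Our Contribution}

\paragraph{The Count-and-accept Algorithm.}
Our main result is a $0.7$-competitive single-query algorithm (Theorem~\ref{thm:main}). Observe-and-accept only compares observations with the answer $\theta$ and with each other. We also compare them with $0.58\,\theta$. A value between $0.58\,\theta$ and $\theta$ is accepted if few such values have appeared so far, whether or not it is the best of them. Smaller values are judged by rank. Once we condition on the number of values in the middle range, the analysis reduces to a short table and two polynomial inequalities, and no LP solver is needed.

\paragraph{Upper Bounds for All Single-query Algorithms.}
The strongest statement one could hope for is that one query attains $\Gamma$. We disprove it, even for randomized queries (Theorem~\ref{thm:gap}). We also show that no algorithm exceeds $0.73$ if it queries our quantile or a lower one (Theorem~\ref{thm:073}). We do not determine the optimal single-query ratio, and we do not compute the gap in Theorem~\ref{thm:gap}.

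\subsection{Organization of the Paper}
Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:warm} reduces the design problem to two conditions. Section~\ref{sec:alg} presents the algorithm and verifies these conditions. Section~\ref{sec:upper} proves the upper bounds, and Section~\ref{sec:open} lists open problems.

\section{Preliminaries}\label{sec:prelim}

The variables $x_1,\dots,x_n$ are drawn independently from a distribution $D$ on $[0,\infty)$ with finite mean. As in \cite{LWW22}, $D$ has no mass points. We write $\tau$ for the accepted index, with $\tau=n+1$ and $x_{n+1}=0$ if nothing is accepted. Thus $\ALG=\E[x_\tau]$ and $\OPT=\E[\max_i x_i]$. An algorithm is \emph{$\alpha$-competitive} if $\ALG\ge\alpha\cdot\OPT$ for every $D$. All $o(1)$ terms refer to $n\to\infty$.

\paragraph{Query.}
Before seeing $x_1$, a \emph{single-query algorithm} chooses $q\in[0,1]$ and receives
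\[
\theta=v(q):=\inf\{y:\Pr[x\le y]\ge q\}.
\]
It then follows an arbitrary stopping rule. Both steps may be randomized. We call $n(1-q)$ the \emph{rate} of the query. It is the expected number of variables above $\theta$.

\paragraph{The Hill--Kertz Ratio.}
We have $\Gamma=1/\beta$, where $\beta\approx1.341$ is the solution of
\begin{equation}\label{eq:kertz}
\int_0^1\frac{dy}{\beta-1+y(1-\ln y)}=1.
\end{equation}

\section{Warm-up Analysis and Techniques}\label{sec:warm}

\subsection{Poisson Arrivals}

In the \emph{Poisson model} of rate $\nu$, items arrive in $[0,1]$ according to a Poisson process of rate $\nu$, and their values are independent draws from $D$. Passing to this model is a standard device; see, e.g., \cite{Har25}.

\begin{lemma}\label{lem:poisson}
Let $\nu=n-n^{2/3}$. An $\alpha$-competitive single-query algorithm for the Poisson model of rate $\nu$ yields an $(\alpha-o(1))$-competitive single-query algorithm for $n$ variables. The error term does not depend on $D$.
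\end{lemma}
\begin{proof}
Generate the $N$ arrival times internally and give $x_i$ the $i$-th of them, quitting if the variables run out. Let $\OPT_j$ be the expected maximum of $j$ draws. Then $\OPT_j$ is non-decreasing and $\OPT_j/j$ is non-increasing. Hence the prophet's value in the Poisson model is at least $\E[\min\{N/n,1\}]\cdot\OPT=(1-o(1))\OPT$. Running out of variables costs at most $\E[(N/n)\mathbf 1\{N>n\}]\cdot\OPT=o(1)\OPT$.
\end{proof}

\subsection{Two Sufficient Conditions}

Fix a constant $c>0$, query $\theta=v(1-c/\nu)$, and scale the values so that $\theta=1$. Items of value at least $1$ are \emph{top} items. They arrive at rate $c$, independently of the other items. A \emph{base rule} is a stopping rule that sees only the other items. It defines an algorithm: accept the first top item, unless the base rule stops earlier.

Suppose that the base rule, run on its own, stops at time $1-\sigma$ with value $Y$. Put $\sigma=Y=0$ if it never stops. Let $M$ be the largest non-top value, or $0$ if there is none, and define
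\[
\omega(s)=\int_0^s e^{cu}\,du=\frac{e^{cs}-1}{c}.
\]

\begin{lemma}\label{lem:reduction}
Let $B=\omega(1)-\alpha e^c$ and $\rho=(1-\alpha)e^c$. The algorithm is $\alpha$-competitive in the Poisson model if, for every distribution,
\begin{align}
\E[\omega(\sigma)]&\le B,\label{eq:C1}\\
\E[e^{c\sigma}(1-Y)]&\le\rho+\alpha\,\E[1-M].\label{eq:C2}
\end{align}
\end{lemma}
\begin{proof}
Let $\Delta=\nu\,\E[(x-1)^+]$, so that a top item has mean value $1+\Delta/c$. By \eqref{eq:C1}, the algorithm accepts a top item with probability
\[
1-\E[e^{-c(1-\sigma)}]=ce^{-c}\big(\omega(1)-\E[\omega(\sigma)]\big)\ge c\alpha.
\]
Together with \eqref{eq:C2}, this gives
\[
\ALG\ge1-e^{-c}\,\E[e^{c\sigma}(1-Y)]+\alpha\Delta\ge\alpha\big(1-e^{-c}\,\E[1-M]+\Delta\big).
\]
The last bracket is at least $\OPT$, because $1-e^{-c}\,\E[1-M]$ is the expectation of the maximum truncated at $1$.
\end{proof}

Condition \eqref{eq:C1} forbids stopping too early, and \eqref{eq:C2} requires a good value. For example, $c=1$ and $\alpha=1-1/e$ give $B=0$ and $\rho=1$. The base rule that never stops then satisfies both conditions, which recovers the single-threshold guarantee.

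\section{Achieving $0.7$ using a Single Query}\label{sec:alg}

In this section $c=0.55$, $b=0.58$ and $\alpha=0.7$. Hence $B\ge0.1199$ and $\rho\ge0.51997$. An item is \emph{high} if its value is in $[b\theta,\theta)$, and \emph{low} if its value is below $b\theta$. The window lengths $L_0,L_1,\dots$ are listed in Table~\ref{tab}, with $L_k=0.11$ for all $k\ge10$. We also set $t_1=0.75$ and $t_2=0.88$.

\paragraph{Algorithm (Count-and-accept).}
Query $\theta=v(1-c/\nu)$, and accept the first item that qualifies under one of the following rules.
\begin{enumerate}
\item Every top item qualifies.
\item A high item qualifies if it arrives after time $1-L_k$, where $k$ is the number of high items before it.
\item A low item qualifies if it is a candidate and no high item has arrived yet. A low item arriving in $(t_1,t_2]$ is a \emph{candidate} if it beats the best low item of $[0,t_1]$. One arriving in $(t_2,1]$ is a candidate if it beats the third best low item of $[0,t_2]$.
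\end{enumerate}
To make the ranks well defined, the algorithm adds dummy low items of value $0$. They are the points $(t,w)$ of a unit-rate Poisson process on $[0,1]\times(0,\infty)$, where $t$ is the arrival time. They rank below all real items, and a smaller $w$ is better. Accepting a dummy means quitting with reward $0$.

\begin{theorem}\label{thm:main}
Count-and-accept is $0.7$-competitive in the Poisson model. Consequently, there is a $(0.7-o(1))$-competitive single-query algorithm for $n$ i.i.d.\ variables from an unknown distribution.
\end{theorem}

Rules 2 and 3 form a base rule. By Lemmas~\ref{lem:poisson} and~\ref{lem:reduction}, it suffices to verify \eqref{eq:C1} and \eqref{eq:C2} with $\theta=1$. We first study the two rules separately.

\subsection{The Low Items}

Let $1-\sigma_{\rm lo}$ be the arrival time of the first candidate and $Y_{\rm lo}$ its value. Both are $0$ if there is no candidate, and always $\sigma_{\rm lo}\le1/4$. Define
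\[
\mu_m=\E[\sigma_{\rm lo}^m],\qquad J_m=\E[\sigma_{\rm lo}^m e^{c\sigma_{\rm lo}}],\qquad I_m=\E\Big[\int_0^{\sigma_{\rm lo}}u^me^{cu}\,du\Big].
\]

\begin{lemma}\label{lem:low}
For every distribution, the following hold.
\begin{enumerate}
\item[(a)] $\mu_1\ge0.0455$, $\mu_2\ge0.0069$, $I_0\le0.0476$ and $J_1\le0.0497$. Moreover, $J_m\le0.008\cdot4^{2-m}$ for $m\ge2$, and $I_m\le J_{m+1}/(m+1)$.
\item[(b)] Let $0<v<b$, and let $y$ be the arrival rate of low items with value above $v$. Then
\[
\E[e^{c\sigma_{\rm lo}}\mathbf 1\{Y_{\rm lo}>v\}]+0.7e^{-y}\ge0.38.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Label each real low item by the arrival rate $w$ of better low items, and continue the labels through the dummies. The pairs (time, label) form a unit-rate Poisson process on $[0,1]\times(0,\infty)$. The value of an item exceeds $v$ exactly when $w<y$, up to a null event.

Let $G_{j,t}$ be a Gamma variable with shape $j$ and rate $t$. The first threshold is distributed as $G_{1,t_1}$ and the second as $G_{3,t_2}$. There is no candidate by time $t_2$ exactly when the best item of $[0,t_2]$ arrives in $[0,t_1]$. This event has probability $t_1/t_2$ and is independent of the second threshold. For $t\ge t'$ and bounded $g$,
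\[
\E\big[e^{-(t-t')G_{j,t'}}g(G_{j,t'})\big]=(t'/t)^j\,\E[g(G_{j,t})].
\]
Hence the probability of no candidate by time $t$ is
\[
s(t)=\frac{0.75}{t}\ \text{ on }[t_1,t_2],\qquad s(t)=\frac{0.5808}{t^3}\ \text{ on }[t_2,1].
\]
Likewise, the density of the first candidate arriving at time $t$ with a label below $y$ is $s(t)\,\E[\min\{y,G_{j,t}\}]$, where $j=1$ on the first interval and $j=3$ on the second.

(a) The integrals of $s(t)$ over the two intervals are $0.75\ln(88/75)=0.11988\ldots$ and $0.0846$. Those of $(1-t)s(t)$ are $0.02238\ldots$ and $0.0054$. It follows that $\mu_1=0.04551\ldots$ and $\mu_2=0.00692\ldots$. On $[0,1/4]$ we have $e^{cu}\le1+0.59u$. Therefore $I_0\le\mu_1+0.295\mu_2$, $J_1\le\mu_1+0.59\mu_2$ and $J_2\le1.1475\mu_2$. The remaining bounds follow from $\sigma_{\rm lo}\le1/4$ and the monotonicity of $e^{cu}$.

(b) Consider the measure $s(t)e^{c(1-t)}dt$. By Jensen's inequality, its mass is at least $0.1328$ on the first interval and at least $0.0876$ on the second. Its mean on the first interval is at most the mean under $s(t)dt$, which is below $0.814$. The function $\E[\min\{y,G_{1,t}\}]=(1-e^{-yt})/t$ is convex and decreasing in $t$. Also,
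\[
\E[\min\{y,G_{3,t}\}]\ge\E[\min\{y,G_{3,1}\}]=3-e^{-y}(3+2y+y^2/2).
\]
Applying Jensen's inequality on the first interval, the left side of (b) is at least
\[
g(y)=0.163(1-e^{-0.814y})+0.0876\big(3-e^{-y}(3+2y+y^2/2)\big)+0.7e^{-y}.
\]
The function $e^yg'(y)=0.132682\,e^{0.186y}+0.0876(1+y+y^2/2)-0.7$ is increasing. It lies in $(-0.008,0)$ at $y=2.2$ and is positive at $y=2.3$. Thus $\min g\ge g(2.2)-0.0001$, and $g(2.2)>0.3808$.
\end{proof}

\subsection{The High Items}

Run rule 2 alone, and let $\sigma_{\rm hi}$ and $Y_{\rm hi}$ be its remaining time and its value, both $0$ if it never stops. Condition on there being exactly $m$ high items, so that their arrival times are independent and uniform. Let $F_m$ be the probability that all of them are rejected, and put
\[
K_m=\E[\omega(\sigma_{\rm hi})\mid m],\qquad W_m=\E[e^{c\sigma_{\rm hi}}\mathbf 1\{\text{rule 2 stops}\}\mid m]=1-F_m+cK_m.
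\]

The $(k+1)$-th item is accepted exactly when the first $k$ are rejected and the other $m-k$ arrive after time $1-L_k$. Since the $L_k$ are non-increasing, this has probability
\[
P_{m,k}=\binom mkF_kL_k^{m-k}.
\]
On this event, $\sigma_{\rm hi}$ is the maximum of $m-k$ uniform variables on $[0,L_k]$. We have $\omega(u)\le u+0.275u^2+0.055u^3$ on $[0,1/2]$. Hence $F_0=1$, $K_0=0$, and
\begin{equation}\label{eq:rec}
\begin{aligned}
F_m&=1-\sum_{k<m}P_{m,k},\\
K_m&\le\sum_{k<m}P_{m,k}\,(m-k)\Big(\frac{L_k}{m-k+1}+\frac{0.275L_k^2}{m-k+2}+\frac{0.055L_k^3}{m-k+3}\Big).
\end{aligned}
\end{equation}
For $m\ge3$ we also need the quantity
\begin{equation}\label{eq:d}
\begin{aligned}
d_m&=F_m+J_m+0.42\max_{0\le z\le1}\{W_mz-0.7z^m\}\\
&=F_m+J_m+0.42\Big(1-\frac1m\Big)W_m\Big(\frac{W_m}{0.7m}\Big)^{1/(m-1)}.
\end{aligned}
\end{equation}
After substituting $W_m=1-F_m+cK_m$, the first line shows that $d_m$ is non-decreasing in $F_m$ and in $K_m$. So upper bounds on these may be used to bound $d_m$.

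\begin{table}[ht]
\centering\footnotesize
\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|cccccccccccc}
\hline
$m$&0&1&2&3&4&5&6&7&8&9&10&11\\\hline
$L_m$&.50&.30&.24&.21&.18&.16&.15&.14&.13&.12&.11&.11\\
$F_m$&1&.5&.45&.416&.3786&.3622&.3461&.3186&.2977&.2840&.2768&.2755\\
$K_m$&0&.1374&.1403&.1219&.1055&.0903&.0784&.0716&.0672&.0635&.0596&.0553\\
$d_m$&--&--&--&.5196&.513&.517&.517&.508&.502&.500&.501&.505\\\hline
\end{tabular}
\caption{The window lengths, and upper bounds obtained from \eqref{eq:rec}, \eqref{eq:d} and Lemma~\ref{lem:low}(a). The entries $F_0,\dots,F_3$ are exact.}\label{tab}
\end{table}

\begin{lemma}\label{lem:high}
We have $K_m\le0.117$ for all $m\ge4$, and $d_m\le\rho$ for all $m\ge3$.
\end{lemma}
\begin{proof}
Table~\ref{tab} covers $m\le11$, so let $m\ge12$. Since $\omega'\le1.32$ on $[0,1/2]$,
\[
K_m\le\omega(0.11)+1.32\sum_{k\le9}P_{m,k}(L_k-0.11).
\]
For $k\le9$, the ratio $P_{m+1,k}/P_{m,k}=(m+1)L_k/(m+1-k)$ is below $1$. At $m=12$ the sum is below $0.0027$, and $\omega(0.11)<0.1134$. Thus $K_m\le0.117$.

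If all high items are rejected, none arrives after time $0.89$. So $F_m\le0.89^m$. We also have $J_m<10^{-8}$, and the maximum in \eqref{eq:d} is non-decreasing in the exponent. There are three cases.
\begin{itemize}
\item For $12\le m\le15$, use $F_m\le0.247$ and exponent $15$. This gives $d_m\le0.515$.
\item For $16\le m\le17$, use $F_m\le0.155$ and exponent $17$. This gives $d_m\le0.47$.
\item For $m\ge18$, use $F_m\le0.123$ and bound the maximum by $W_m$. This gives $d_m\le0.519$.\qedhere
\end{itemize}
\end{proof}

\subsection{Lower Bounding the Competitive Ratio}

Let $h$ be the arrival rate of high items. Their number $m$ is Poisson with mean $h$, and they are independent of the low items. Let $\mathcal E$ be the event that there is a candidate and that no high item arrives before the first one. The base rule has $(\sigma,Y)=(\sigma_{\rm lo},Y_{\rm lo})$ on $\mathcal E$, and $(\sigma,Y)=(\sigma_{\rm hi},Y_{\rm hi})$ otherwise.

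Given $m\ge1$ and $\sigma_{\rm lo}$, the event $\mathcal E$ has probability $\sigma_{\rm lo}^m$. On $\mathcal E$, rule 2 run alone would accept the first high item, because $t_1>1-L_0$.

\begin{lemma}\label{lem:C1}
The base rule satisfies \eqref{eq:C1}.
\end{lemma}
\begin{proof}
Given $m$ and $\sigma_{\rm lo}>u$, the event $\mathcal E\cap\{\sigma_{\rm hi}\le u\}$ says that all high items arrive after time $1-u$. It has probability $u^m$. Therefore
\[
\E[\omega(\sigma)\mid m]=K_m+\E\Big[\mathbf 1_{\mathcal E}\int_{\sigma_{\rm hi}}^{\sigma_{\rm lo}}e^{cu}\,du\;\Big|\;m\Big]=K_m+I_m.
\]
By Table~\ref{tab} and Lemma~\ref{lem:low}(a), the values of $B-K_m-I_m$ for $m=0,\dots,6$ are at least
\[
0.0723,\quad-0.0215,\quad-0.0211,\quad-0.0022,\quad0.0143,\quad0.0295,\quad0.0414.
\]
For $m\ge7$ they are positive by Lemma~\ref{lem:high}. Weighting by $h^m/m!$, we obtain
\begin{align*}
10^5e^h\big(B-\E[\omega(\sigma)]\big)&\ge7230-2150h-1055h^2-37h^3+59h^4+24h^5+5h^6\\
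&\ge\big(h-\tfrac94\big)^2\big(5h^4+46.5h^3+242.9h^2+820.8h+1408.7\big)+98+34h.
\end{align*}
The second line comes from dividing by $(h-9/4)^2$ and rounding the quotient and remainder down. It is positive for all $h\ge0$.
\end{proof}

\begin{lemma}\label{lem:C2}
The base rule satisfies \eqref{eq:C2}.
\end{lemma}
\begin{proof}
Let $S_m=\rho+0.7\,\E[1-M\mid m]-\E[e^{c\sigma}(1-Y)\mid m]$. We must show that $\sum_m S_mh^m/m!\ge0$.

First let $m=0$, and let $y(v)$ be the arrival rate of low items with value above $v$. Then
\begin{align*}
\E[1-M\mid m=0]&=0.42+\int_0^be^{-y(v)}\,dv,\\
\E[e^{c\sigma}(1-Y)\mid m=0]&=1+cI_0-\int_0^b\E[e^{c\sigma_{\rm lo}}\mathbf 1\{Y_{\rm lo}>v\}]\,dv.
\end{align*}
Lemma~\ref{lem:low} gives $S_0\ge0.51997+0.294+0.58\cdot0.38-1.0262>0.008$.

Now let $m\ge1$. Let $z(v)$ be the probability that a high item has value below $v$, and put $Z=\int_b^1z(v)\,dv$. Then $\E[1-M\mid m]=\int_b^1z(v)^m\,dv$. Rule 2 uses only the arrival times of the high items, so the item it selects has mean value $1-Z$ given these times. Hence
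\[
\E[e^{c\sigma_{\rm hi}}(1-Y_{\rm hi})\mid m]=F_m+W_mZ.
\]
Switching to the low item on $\mathcal E$ removes at least $\mu_mZ$ from this expectation and adds at most $J_m$. So $S_m$ is at least the average over $v\in[b,1]$ of $S_m^*(z(v))$, where
\[
S_m^*(z)=\rho-F_m-J_m+0.42\big(0.7z^m-(W_m-\mu_m)z\big).
\]
For $m\ge3$, Lemma~\ref{lem:high} gives $S^*_m(z)\ge\rho-d_m\ge0$. For $m=1,2$, we have $W_1\le0.5756$ and $W_2\le0.6272$, so Lemma~\ref{lem:low}(a) gives
\[
S_1^*(z)\ge-0.03+0.068z,\qquad S_2^*(z)\ge0.06-0.262z+0.294z^2.
\]
Fix $z\in[0,1]$ and write $w=hz$. Minimizing over $w$,
\begin{align*}
S_0+hS_1^*(z)+\tfrac{h^2}2S_2^*(z)&\ge0.008-0.03h+0.03h^2+(0.068-0.131h)w+0.147w^2\\
&\ge0.008-0.03h+0.03h^2-\frac{(0.068-0.131h)^2}{0.588}\\
&\ge0.0001+0.0002h+0.0008h^2>0.
\end{align*}
Averaging over $v$ proves the lemma.
\end{proof}

Lemmas~\ref{lem:C1} and~\ref{lem:C2} complete the proof of Theorem~\ref{thm:main}.

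\section{Upper Bounds for Single-Query Algorithms}\label{sec:upper}

We return to $n$ variables and consider an arbitrary single-query algorithm. From now on, $c=n(1-q)$ denotes the rate of its query, which may be random. Our algorithm has $c=0.55\,n/\nu\ge0.55$.

\begin{theorem}\label{thm:073}
For all sufficiently large $n$, no single-query algorithm that always has $c\ge0.55$ is $0.73$-competitive.
\end{theorem}

\begin{theorem}\label{thm:gap}
There is an absolute constant $\delta>0$ such that, for all sufficiently large $n$, no single-query algorithm is $(\Gamma-\delta)$-competitive.
\end{theorem}

Both proofs use a \emph{spike}, that is, a very rare value so large that it dominates $\OPT$. For Theorem~\ref{thm:gap} we show that a query with a large rate cannot recognize the spike. We then show that a nearly optimal algorithm stops too early whenever its rate is small.

\subsection{Hiding the Spike}

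The idea of making a spike indistinguishable from other large values comes from Correa et al.\ \cite{CDFS19}, who use Ramsey's theorem. We need to hide it only from the first such value, and random gaps suffice for this (compare \cite{GST23}). Let $a(c)=(1-e^{-c})/c$ for $0<c\le1$, let $a(0)=1$, and let $a(c)=1-1/e$ for $c>1$.

\begin{lemma}\label{lem:hide}
Every $\alpha$-competitive single-query algorithm satisfies $\alpha\le\E[a(c)]+o(1)$.
\end{lemma}
\begin{proof}
Fix a small $\eta>0$, integers $d$ and $N$, and a number $Q\ge\eta^{-2}$. Choose independent $U_i$ uniformly from $\{1,\dots,N^i\}$ for $0\le i\le d$. Set $e_{d+1}=0$ and $e_i=e_{i+1}+U_i$. The distribution $D$ has levels $0,\dots,d$, and level $i$ is uniform on $[Q^{e_i},(1+\eta)Q^{e_i}]$. Level $0$, the spike, has probability $\eta/n$. Each other level has probability $1/(dn)$. The remaining mass is uniform on $[0,1]$.

Let $\pi$ be the probability that the algorithm accepts the spike, given that exactly one occurs. For each choice of the exponents, $\OPT\ge(\eta-\eta^2/2)Q^{e_0}$ and $\ALG\le(1+\eta)(\eta\pi+2\eta^2)Q^{e_0}$. Thus $\alpha\le\pi+O(\eta)$, and we may average $\pi$ over the exponents.

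Condition on $c$. If $c<\eta+1/d$, we use $\pi\le1$. Otherwise let $\ell=\min\{d,\lfloor d(c-\eta)\rfloor\}$, and call the variables of levels $0,\dots,\ell$ \emph{big}. The exponents $e_{\ell+1},\dots,e_d$ determine $\theta$ and the law of the non-big variables. Condition on them as well. For $i\le\ell$ we have $0\le e_i-e_\ell\le dN^{\ell-1}$, and this difference is independent of $U_\ell$. So the law of $e_i$ is within total variation distance $d/N$ of the law of $e_\ell$. At a cost of $d/N$, we may therefore assume that the value of the first big variable is independent of its level.

The spike has a uniform position, and each other variable is big with probability $p=\ell/(d(n-\eta))$. Note that $p(n-1)\le1$. Let $s_i$ be the probability of reaching position $i$, given that no earlier variable is big. Let $\pi_i\le s_i$ be the probability of reaching and accepting position $i$, given that the first big variable is there. To get the spike, the algorithm must either accept it as the first big variable or reject an earlier big variable. Hence the average of $\pi$ is at most
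\begin{equation}\label{eq:hide}
\frac1n\sum_{i=1}^n(1-p)^{i-1}\big(\pi_i+(s_i-\pi_i)\,p(n-i)\big)+\frac dN\;\le\;\frac1n\sum_{i=1}^n(1-p)^{i-1}s_i+\frac dN.
\end{equation}
Use $s_i\le1$, and let $N\to\infty$, then $\eta\to0$, then $d\to\infty$. The resulting bound is $a(c)+O(1/n)$, uniformly in $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:073}]
We use two instances that agree except on their top $0.55/n$ of mass. Both have a \emph{block} of mass $2/n$, uniform on $[1-\eta,1]$, and the mass below the block is uniform on $[0,\eta]$. In the first instance, the top part consists of a spike of mass $\eta/n$ and one further level, constructed as above with $d=1$. In the second, it is uniform on $[1,1+\eta]$.

Since $c\ge0.55$, the oracle gives the same answer in both instances. So the algorithm behaves identically on them until a top variable appears. Take $\eta=1/n$ and $N=n$, and suppose that the algorithm is $0.73$-competitive.

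Let $u_i$ be the probability that no block variable is accepted before position $i$, given that no top variable occurs before position $i$. Then $s_i\le u_i$ and $u_{i+1}\ge(1-2/(n-0.55))u_i$. On the second instance,
\[
\ALG\le1-e^{-0.55}u_{n+1}+o(1),\qquad\OPT\ge1-e^{-2.55}-o(1).
\]
This forces $u_{n+1}\le0.567$ for large $n$. The derivation of \eqref{eq:hide} applies to the first instance with $p=(0.55-\eta)/(n-\eta)$. It gives
\[
0.73\le\int_0^1e^{-0.55t}\min\{1,\,0.567e^{2(1-t)}\}\,dt+o(1).
\]
The integral is less than $0.729$, which is a contradiction.
\end{proof}

\subsection{Nearly Optimal Algorithms Stop Early}

Let $T(c)=0.75c$ for $c\le1$, and let $T(c)=1$ for $c>1$.

\begin{lemma}\label{lem:rigid}
For every $\epsilon>0$ there is $\delta>0$ such that, for all sufficiently large $n$, every $\alpha$-competitive single-query algorithm with $\alpha=\Gamma-\delta$ satisfies $\alpha\le\E[T(c)]+\epsilon$.
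\end{lemma}
\begin{proof}
We show that the algorithm must nearly follow the optimal thresholds on the worst-case distribution of Kertz \cite{Ker86}. We then transfer this behavior to a distribution on which it does badly.

\emph{Step 1: adding a spike.}
Let $D$ be bounded, let $w>0$, and write $\bar\tau=\min\{\tau,n\}$. Replace the top $\gamma$ of the mass of $D$ by the value $w/(n\gamma)$ plus a standard exponential variable. The answers to queries $q<1-\gamma$ do not change, the answer to $q=1$ is $\infty$, and $\Pr[1-\gamma\le q<1]\to0$ as $\gamma\to0$. In this limit the spike adds $w$ to $\OPT$ and at most $w\,\E[\bar\tau]/n$ to $\ALG$.

For the rest of the proof, we therefore answer $q=1$ by $\infty$ on every distribution. With this convention, every bounded $D$ satisfies
\begin{equation}\label{eq:spike}
\E_D[x_\tau+w\bar\tau/n]\ge\alpha(\OPT+w),\qquad\text{and, letting $w\to\infty$,}\qquad\E_D[\bar\tau/n]\ge\alpha.
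\end{equation}

\emph{Step 2: the Kertz distribution.}
Let $\phi(u)=\beta-1+(1+u)e^{-u}$, which lies in $[\beta-1,\beta]$. Define
\[
t(u)=\int_0^u\frac{e^{-y}}{\phi(y)}\,dy,\qquad f(u)=\int_u^\infty\frac{\beta e^{-y}}{\phi(y)^2}\,dy.
\]
By \eqref{eq:kertz}, $t(\infty)=1$. Define $r$ on $[0,1]$ by $r(t(u))=f(u)$ and $r(1)=0$. Then $-r'(t(u))=\beta/\phi(u)\ge1$, and $r'$ is continuous on $[0,1]$. We also have
\[
t(u)\le u/\beta\le0.75u,\qquad e^{-u}/\beta\le-f'(u)\le12e^{-u}.
\]
We need two identities:
\begin{equation}\label{eq:ids}
1+\int_0^u\big(f(y)-f(u)\big)\,dy=\frac{\beta}{\phi(u)},\qquad1+\int_0^\infty e^{-u}f(u)\,du=\beta f(0).
\end{equation}
The first follows by differentiation. For the second, integration by parts gives
\[
\beta f(0)-\int_0^\infty e^{-u}f(u)\,du=\beta\int_0^\infty\frac{e^{-u}(\beta-1+e^{-u})}{\phi(u)^2}\,du=\beta\Big[-\frac{e^{-u}}{\phi(u)}\Big]_0^\infty=1.
\]

Fix a large constant $L$, and let $\lambda\in[1/24,8]$. Define $D_\lambda$ as follows. Draw $u$ uniformly from $[0,n]$. If $u\le L$, the value is $\lambda f(u)$. Otherwise it is uniform on $[0,n^{-2}]$. Put $r_i=r(i/n)$ and
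\[
R(c,\lambda)=\E_{D_\lambda}\Big[\sum_{i<\tau}(x_i-\lambda r_i)^+\;\Big|\;c\Big]\ge0.
\]
This measures the loss from rejecting values above the thresholds $\lambda r_i$. On every sample path,
\[
x_\tau+\frac{\lambda\bar\tau}n+\sum_{i<\tau}(x_i-\lambda r_i)^+\le\lambda f(0)+\sum_{i\le\bar\tau}\Big(\frac\lambda n+(x_i-\lambda r_i)^+-\lambda(r_{i-1}-r_i)\Big).
\]
The event $\{i\le\bar\tau\}$ is independent of $x_i$. By the first identity in \eqref{eq:ids}, each bracket has expectation at most $o(1/n)$, uniformly in $i$. By the second, $\OPT+\lambda\ge\lambda(\beta f(0)-12e^{-L})-o(1)$. Apply \eqref{eq:spike} with $w=\lambda$ and $\alpha=1/\beta-\delta$. We obtain, for an absolute constant $C$ and uniformly in $\lambda$,
\begin{equation}\label{eq:regret}
\E[R(c,\lambda)]\le C(\delta+e^{-L})+o(1).
\end{equation}

\emph{Step 3: a nearly flat distribution.}
Fix $0<\eta\le0.02$, $X\ge96/\eta$, and an integer $J$. For $s\in[1,2]$, define $D'_s$ as follows. Draw $u$ uniformly from $[0,n]$. If $u\le X$, the value is $s(1-u/X^2)$, and we call it a \emph{block} value. Otherwise it is uniform on $[0,n^{-2}]$.

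Condition on a rate $c\le1$. Put $\kappa_c=(1-c/X^2)/f(c)$ and $\lambda=\kappa_cs$. Since $0.27\le f(c)\le12$, both $\kappa_c$ and $\lambda$ lie in $[1/24,8]$. The oracle gives the same answer on $D'_s$ and on $D_\lambda$. The following two facts also hold.
\begin{itemize}
\item All block values lie in $[\lambda f(L),\lambda f(0)]$. The lower bound holds for large $L$. The upper bound follows from $f(c)/f(0)\le1-c/(12e\beta)\le1-c/X^2$. On this interval $D_\lambda$ has density at least $1/(96n)$, while $D'_s$ has density at most $X^2/n$.
\item If $i/n\ge t(c)+\eta$, then $\lambda r_i\le\lambda f(c)-\lambda\eta\le s-\eta/24$. Block values are at least $s-2/X$, so they exceed $\lambda r_i$ by at least $\eta/48$.
\end{itemize}

Let $n_1=\lceil(t(c)+2\eta)n\rceil$. Let $\mathcal A$ be the following event about the first $n_1$ variables:
\begin{enumerate}
\item[(i)] the algorithm rejects all of them;
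\item[(ii)] at most $J$ of them are block values, and the others lie in $[0,n^{-2}]$;
\item[(iii)] some $x_i$ with $i/n\ge t(c)+\eta$ is a block value.
\end{enumerate}
The second fact and Markov's inequality give $\Pr_{D_\lambda}[\mathcal A]\le48R(c,\lambda)/\eta$. By the first fact, the likelihood ratio of $D'_s$ to $D_\lambda$ on $\mathcal A$ is at most
\[
(96X^2)^J(1-L/n)^{-n_1}\le(96X^2)^Je^{0.8L}
\]
for large $n$, because $t(c)+2\eta\le0.79$. Under $D'_s$, conditions (ii) and (iii) fail with probability at most $X/J$ and $e^{-\eta X}+o(1)$, respectively. Therefore
\[
\E_{D'_s}[\bar\tau/n\mid c]\le T(c)+2\eta+e^{-\eta X}+\frac XJ+\frac{48(96X^2)^J}{\eta}\,e^{0.8L}R(c,\kappa_cs)+o(1).
\]
For $c>1$ we use the trivial bound $\bar\tau/n\le1=T(c)$.

Now average over $c$ and over a uniform $s\in[1,2]$. Since $R\ge0$, we have
\[
\int_1^2R(c,\kappa_cs)\,ds\le24\int_{1/24}^8R(c,\lambda)\,d\lambda.
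\]
So \eqref{eq:spike} and \eqref{eq:regret} give
\[
\alpha\le\E[T(c)]+2\eta+e^{-\eta X}+X/J+C'e^{0.8L}(\delta+e^{-L})+o(1),
\]
where $C'$ depends only on $\eta$, $X$ and $J$. Choosing $\eta,X,J,L,\delta$ in this order makes the total error less than $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Apply Lemma~\ref{lem:rigid} with $\epsilon=0.01$. Decreasing $\delta$ if necessary, assume that $\delta\le0.001$. By Lemmas~\ref{lem:hide} and~\ref{lem:rigid}, a $(\Gamma-\delta)$-competitive algorithm satisfies
\[
0.744\le\Gamma-\delta\le\E[0.72\,a(c)+0.28\,T(c)]+0.003+o(1).
\]
For $c\le1$, convexity gives $a(c)\le1-c/e$, so the expression inside the expectation is at most $0.72$. For $c>1$, it equals $0.72(1-1/e)+0.28<0.736$. This is a contradiction for large $n$.
\end{proof}

\section{Conclusion and Open Problems}\label{sec:open}

The best asymptotic ratio achievable with one quantile query is at least $0.7$ and strictly less than $\Gamma$. Its exact value remains open. Our base rule uses only one extra value level, and rules with more levels are a natural next step. On the negative side, it would be useful to have an explicit gap in Theorem~\ref{thm:gap}, and to know whether randomizing the query helps. Our upper bounds also assume that the query is made before the first variable arrives. We do not know how much is gained by postponing it.

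\appendix
\section{Related Works}\label{app:related}

\paragraph{Several Queries and Other Statistics.}
Perez-Salazar, Singh and Toriello \cite{PST26} show that two quantile thresholds give a ratio of about $0.708$, and that the ratio tends to $\Gamma$ as the number of thresholds grows. Feng, Jin, Wu and Xiang \cite{FJWX26} obtain $0.7419$ when the gambler knows $\OPT$ instead of a quantile, using thresholds that are fractions of that value. They also prove a strict gap from $\Gamma$ in their model, which is the closest analogue of Theorem~\ref{thm:gap}. Their results do not transfer to our model, since one quantile does not determine $\OPT$.

\paragraph{Samples and Ranks.}
With $O_\epsilon(n)$ samples one can achieve $\Gamma-\epsilon$ \cite{RWW20}. Accepting worse relative ranks as time passes is a classical idea from secretary problems \cite{GM66}, and it is used for sample-based prophet inequalities in \cite{CCES24}. Our rule for low items is of this kind, and its first stage is the observation-based phase of \cite{LWW22}.

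\paragraph{The Worst-case Distribution.}
The distribution in Step~2 of Lemma~\ref{lem:rigid} is a continuous-time form of the extremal example of Hill and Kertz \cite{HK82,Ker86}. A version of it also appears in \cite{LPPSS21}.

\end{document}
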